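\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\begin{document}

\begin{abstract}
Zeros of a fermionic wavefunction appear as dislocations when a ring of atoms interferes with a reference cloud. Their number has so far been obtained for free particles, at infinite contact repulsion, or numerically. Here, we count them exactly at arbitrary coupling. We treat $N$ spin-polarized fermions on a lattice ring with any disorder and any convex repulsion, including the Coulomb and dipolar ones. Our main result is a many-body oscillation theorem: at the flux of lowest energy, the correlator read by the averaged interferogram changes sign exactly $N-1$ times. Single shots contain only the Pauli nodes until the flux is shifted by half a quantum, where Leggett's non-symmetry-dictated nodal surface adds exactly one more. For the half-filled Hubbard ring at its optimal flux, we obtain the number and positions of the dislocations at every interaction. Counterexamples show that averaged interferograms do not count nodes in general.
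\end{abstract}

\title{An oscillation theorem for the interferograms of interacting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\textbf{Introduction --}} For one particle in one dimension, Sturm's theory fixes the number of nodes of each eigenfunction, whatever the potential~\cite{GK}. Much less is known about the nodes of interacting fermions~\cite{Ceperley}. On an open chain, the ground state has only the zeros required by antisymmetry~\cite{LiebMattis}. On a ring, Leggett argued that a suitable flux forces a further, `non-symmetry-dictated' nodal surface~\cite{Leggett,Waintal}. His argument is topological. It implies that a particle going around the ring meets this surface an odd number of times, but it does not fix that number.

Cold atoms give access to these questions. In the self-heterodyne protocol, a ring-shaped gas expands together with a central reference cloud~\cite{Eckel,DelPace}, and for fermions the fringes are predicted to break along dislocations~\cite{Pecci,ChetcutiSUN}. Chetcuti, Minguzzi, Polo and Amico~\cite{source} traced the dislocations to the nodal surfaces. Their analysis is exact for free particles and at infinite contact repulsion, and numerical in between. Single impurities at strong repulsion were treated later~\cite{anyon}. To pass from single shots to averaged images, Ref.~\cite{source} writes the one-body correlator as a sum of single-shot wavefunctions. The nodes of these terms lie at different places, however, so this identity does not determine how many dislocations survive the average.

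Here, we determine both the single-shot and the averaged count for spin-polarized fermions with convex repulsion, at any strength, filling and disorder. Neither integrability nor a small parameter is needed. We then treat the half-filled Hubbard ring, and show by examples where the counting rule stops. Complete proofs are in the Supplementary Material.

{\textbf{Spin-polarized systems --}} We place $N$ fermions on a ring of sites $0,\dots,L-1$, with $L\ge3$ and $1\le N<L$, and take
\begin{align}
H={}&-\sum_j J_j\big(e^{i\Phi\delta_{j,L-1}}c_j^\dagger c_{j+1}+\mathrm{h.c.}\big)+\sum_j v_jn_j\nonumber\\
&+\sum_{i<j}V(j-i)\,n_in_j .\label{eq:H}
\end{align}
The hoppings $J_j>0$ and the real potentials $v_j$ are arbitrary. The interaction obeys $V(r)=V(L-r)$ and is convex:
\begin{equation}
V(r+1)+V(r-1)\ge2V(r),\quad 2\le r\le L-2 .\label{eq:convex}
\end{equation}
This covers nearest-neighbour repulsion and every repulsive power of the chord distance, $V\propto[\sin(\pi r/L)]^{-p}$ with $p>0$.

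The flux $\Phi=2\pi\phi/\phi_0$ sits on one bond. Spreading it around the ring multiplies all amplitudes by a smooth phase, which bends the fringes without breaking them. Following Ref.~\cite{source}, we identify a dislocation with a $\pi$ slip of the amplitude on the ring that feeds the fringes. We do not discuss the resolution of the expanded image.

The Jordan--Wigner map turns Eq.~\eqref{eq:H} into a model of hard-core bosons $b_j$ with flux
\begin{equation}
\varphi=\Phi+\pi(N-1)\ \ (\mathrm{mod}\ 2\pi),\quad -\pi<\varphi\le\pi .\label{eq:phi}
\end{equation}
We call $\varphi=0$ \emph{unfrustrated}. It minimizes the energy, and by the Perron--Frobenius theorem its ground state is unique, with positive bosonic amplitudes. We call $\varphi=\pi$ \emph{frustrated}.

In Ref.~\cite{source}, a \emph{single shot} probes a slice of the wavefunction in which $N-1$ atoms are fixed on a set $X$:
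\begin{equation}
\psi_X(x)=(-1)^{\#\{y\in X:\,y<x\}}\,\chi_X(x).
\end{equation}
Here $\chi_X(x)$ is the bosonic amplitude of $X\cup\{x\}$, continued by $\chi_X(x+L)=e^{i\varphi}\chi_X(x)$. The prefactor gives the $N-1$ Pauli nodes. Any other node belongs to $\chi_X$ and is non-symmetry-dictated. Vanishing entries are skipped when we count sign changes, and two nodes with no free site between them still count as two.

\emph{Theorem 1. (i) For $|\varphi|<\pi$ the ground state $\Psi_\varphi$ is unique, and $\chi_X(x)\neq0$ for all $X$ and all $x\notin X$. The phase of $\chi_X$ is monotonic and advances by $\varphi$ in one turn. Every slice therefore has exactly $N-1$ nodes.}

\emph{(ii) At $\varphi=\pi$, take any nonzero state $\mathrm{Re}\,(e^{i\alpha}\lim_{\varphi\uparrow\pi}\Psi_\varphi)$; this is the ground state whenever the latter is unique. Every $\chi_X$ that is not identically zero changes sign exactly once per turn, so its slice has exactly $N$ nodes.}

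Thus each atom crosses Leggett's surface only once, wherever the other atoms are.

The \emph{averaged} interferogram is the ring--center term of the density--density correlator. It factorizes into the one-body correlators of the center and of the ring~\cite{source}. Its dislocations are the sign changes of
\begin{equation}
\rho(x)=\langle c_x^\dagger c_0\rangle=\sum_X\psi_X^*(x)\,\psi_X(0),\label{eq:rho}
\end{equation}
where any site can be chosen as the reference site $0$. Our main result is the following.

\emph{Theorem 2. In the unfrustrated ground state, the sequence $\rho(1),\dots,\rho(L-1)$ changes sign exactly $N-1$ times. Its end values are nonzero, and any vanishing entry lies between two nonzero entries of opposite sign.}

The proof varies the exchange statistics continuously. Define
\begin{equation}
P_x(z)=\big\langle b_x^\dagger\,z^{\,n_1+\dots+n_{x-1}}\,b_0\big\rangle ,\label{eq:P}
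\end{equation}
so that $P_x(-1)=\rho(x)$. We show that
\begin{equation}
0\le\arg\frac{P_{x+1}(z)}{P_x(z)}\le\arg z\qquad(\mathrm{Im}\,z>0).\label{eq:mono}
\end{equation}
Now $P_1$ is constant, while $P_{L-1}\propto z^{N-1}$. For $z=e^{i\vartheta}$ with $0<\vartheta<\pi$, the anyonic correlator $P_x$ therefore has no zero, and its phase rises monotonically by $(N-1)\vartheta$ along the ring. This agrees with the absence of dislocations reported for anyonized impurities~\cite{anyon}. As $\vartheta\to\pi$, the phase becomes a staircase of height $(N-1)\pi$. A separate deformation argument shows that two of its steps never merge.

On a clean ring, $\rho$ is the Fourier transform of the momentum distribution. Theorem 2 then says that no amount of Fermi-surface smearing by a convex repulsion creates or removes a dislocation. It gives no lower bound on their visibility.

{\textbf{Multicomponent systems --}} Next, we take the Hubbard ring with uniform hopping $J>0$, interaction $U\sum_j\sum_{\alpha<\beta}n_{j\alpha}n_{j\beta}$, and $M\ge2$ atoms of each colour. Equation~\eqref{eq:phi} holds with $M$ in place of $N$. For two colours, $\varphi=0$ and $\varphi=\pi$ are the fluxes at which Ref.~\cite{source} finds $M-1$ and $M$ dislocations, respectively.

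At $\varphi=0$ and finite $U$, every slice has exactly $M-1$ nodes, by the standard positivity argument~\cite{LiebMattis}. For the correlator we have the following.

\emph{Theorem 3. Let $L=2M$ and $\varphi=0$. For any number of colours and every real $U$, the ground-state correlator of each colour obeys}
\begin{equation}
\rho(2r)=0,\qquad(-1)^{r-1}\rho(2r-1)>0
\end{equation}
\emph{at all distances from $1$ to $L-1$. There are exactly $M-1$ dislocations, and their positions do not depend on $U$.}

The zeros at even distance are the uniform density theorem~\cite{LLM}. The strict signs follow from reflection positivity, a method applied to Hubbard rings in Ref.~\cite{LN}.

{\textbf{Limits of the counting rule --}} Three examples show that Eq.~\eqref{eq:rho} alone cannot equate averaged dislocations with nodes.

(a) Take two polarized fermions at $\varphi=0$ with strong nearest-neighbour attraction, which violates Eq.~\eqref{eq:convex}. Every slice has one node, but $\rho$ changes sign at least three times.

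(b) For two free fermions at $\varphi=\pi$, the states of Theorem 1(ii) have two nodes per slice. Depending on $\alpha$, $\rho$ has two sign changes or none. Theorem 2 therefore has no direct analogue at the frustrated flux.

(c) For the two-colour Hubbard ring with $M=2$, $L\ge7$ and $U\to\infty$, the lowest triplet at $\varphi=\pi$ has $\rho(x)>0$ everywhere. The count $M$ found for $M=3,5$ in Ref.~\cite{source} thus does not extend to all particle numbers.

{\textbf{Conclusions and Outlook --}} For polarized fermions with convex repulsion, the number of dislocations is exactly independent of coupling and disorder. At the unfrustrated flux it is $N-1$, both in single shots and after averaging. At the frustrated flux, single shots contain exactly one further node, which the average can erase.

Our results concern ground states on a lattice. For the Hubbard ring, we have not settled the averaged count away from half filling, or the single-shot count at the frustrated flux. The interaction between colours does not have the form required by our method, and these cases remain open.

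\onecolumngrid
\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplementary Material}

\noindent Sections A and B set up the tools. Sections C, D and E prove Theorems 1, 2 and 3, and Section F works out the examples. We write $S_\Theta=\{re^{i\delta}:r\ge0,\ 0\le\delta\le\Theta\}$ for a closed sector.

\subsection{A zero-free region for height networks}

\noindent We need an auxiliary statement of Lee--Yang type~\cite{LY}, related to the known log-concavity of height distributions~\cite{CPST}. We prove it in full and claim no priority for it. The proof uses Bochner's tube theorem~\cite{Bochner}: a function holomorphic on $\{\lambda:\mathrm{Im}\,\lambda\in B\}$, with $B\subset\mathbb R^d$ open and connected, extends holomorphically to the tube over the convex hull of $B$. See Ref.~\cite{FangMa} for its use with stable polynomials.

A \emph{network} is a finite connected multigraph in which each edge $e=(i\to j)$ carries an integer $m_e$. A \emph{configuration} assigns integers $h_i$ to the vertices, up to a common shift, such that $s_e=h_j-h_i-m_e\in\{0,1\}$ on every edge. For complex fields with $\sum_i\lambda_i=0$, set
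\begin{equation}
Z(\lambda)=\sum_h e^{\sum_i\lambda_ih_i},\qquad\theta_i=\mathrm{Im}\,\lambda_i .
\end{equation}
Edge weights $t_e^{s_e}$ with $t_e>0$ can be absorbed into $\mathrm{Re}\,\lambda$. Fixing the difference of two heights \emph{merges} their vertices. The result is again a network, in which the two fields add, so that $\sum_i|\theta_i|$ does not increase.

\emph{Lemma. Suppose the network has at least one configuration.}

\emph{(a) $Z(\lambda)\ne0$ whenever $\sum_i|\theta_i|<2\pi$.}

\emph{(b) Suppose $\theta_a=\Theta\in[0,\pi)$ and $\theta_i\le0$ for all $i\ne a$. For a vertex $q\neq a$, let $Z^{(k)}$ be the part of $Z$ with $h_a-h_q=k$. Then $Z^{(k+1)}\overline{Z^{(k)}}\in S_\Theta$.}

\emph{Step 1: (a) for at most $n$ vertices implies (b) for at most $n$ vertices.} We may assume that both values $k$ and $k+1$ occur. Both sums are then nonzero, by (a) with $a$ and $q$ merged. Add an edge that restricts $h_a-h_q$ to these two values, and add fields $\mu$ at $a$ and $-\mu$ at $q$. With $\eta=\mathrm{Im}\,\mu$, the new value of $\sum_i|\theta_i|$ is at most $|\Theta+\eta|+|\eta|+\Theta$. This is below $2\pi$ for $-\pi<\eta<\pi-\Theta$. Hence $Z^{(k)}+e^\mu Z^{(k+1)}\ne0$ for all such $\eta$ and all $\mathrm{Re}\,\mu$. This excludes every argument of $Z^{(k+1)}/Z^{(k)}$ in $(\Theta,2\pi)$.

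\emph{Step 2: fields as in (b).} For one vertex, $Z=1$. Assume the lemma for at most $n$ vertices, and take a network with $n+1$ vertices and fields as in (b). Let $u_1,\dots,u_d$ be the neighbours of $a$. Each difference $h_a-h_{u_l}$ is confined to two consecutive values, which we label $k_l=0,1$ in increasing order. Write $Z=\sum_{\mathbf k}Z_{\mathbf k}$, the sum being over the vectors $\mathbf k$ that occur. Each $Z_{\mathbf k}$ is nonzero, by merging.

Configurations with $h_a=0$ are closed under the pointwise maximum, so there is a least vector $\mathbf k^0$. For another vector $\mathbf k$, let $I=\{l:k_l>k^0_l\}$. If $I$ contains every $l$, raising $h_a$ by one gives $Z_{\mathbf k}=e^{\lambda_a}Z_{\mathbf k^0}$. Otherwise, merge $a$ with all $u_l$, $l\notin I$, and merge the $u_l$, $l\in I$, into one vertex $q$, using the height differences of $\mathbf k^0$. The new network has at most $n$ vertices, and the imaginary field at $a$ lies in $[0,\Theta]$. Its restricted sums in (b) are $Z_{\mathbf k^0}$ and $Z_{\mathbf k}$, up to a common factor. In both cases $Z_{\mathbf k}/Z_{\mathbf k^0}\in S_\Theta$. Since $\Theta<\pi$, the terms cannot cancel, and $Z\ne0$.

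\emph{Step 3: general fields.} There are finitely many configurations, so $Z\neq0$ for $\theta$ in a small ball about $0$, whatever $\mathrm{Re}\,\lambda$ is. In the hyperplane $\sum_i\theta_i=0$, let $B$ be the union of this ball and the simplices $\{\theta_a<\pi,\ \theta_i<0\text{ for }i\ne a\}$, for all $a$. The set $B$ is open and connected, and $1/Z$ is holomorphic on its tube. The closure of $B$ contains all vectors with one entry $\pi$, one entry $-\pi$ and zeros elsewhere. These are the vertices of the polytope $\sum_i|\theta_i|\le2\pi$, so the convex hull of $B$ contains its interior. By the tube theorem $1/Z$ extends there, and the identity $Z\cdot(1/Z)=1$ persists. This proves (a) for $n+1$ vertices and closes the induction. $\square$

\subsection{Imaginary-time evolution as a network}

\noindent We first rewrite the interaction. Let $N_A$ be the number of atoms in an arc $A$ of $r$ sites, $2\le r\le L-2$, and put $K_r=\frac14[V(r+1)+V(r-1)-2V(r)]\ge0$. At fixed $N$,
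\begin{equation}
\sum_{i<j}V(j-i)n_in_j=\sum_AK_{|A|}N_A^2+\text{const}.\label{eq:arcs}
\end{equation}
Indeed, the right side gives a pair at separation $d$ the energy $2\sum_rK_r[(r-d)_++(r-L+d)_+]$. Its second difference in $d$ is $2K_d+2K_{L-d}=4K_d$, as for $V$. The two pair energies thus differ by an affine function that is symmetric under $d\to L-d$, which is a constant.

We describe the atoms at one instant by heights with $h_{j+1}-h_j=n_j\in\{0,1\}$ and $h_L\equiv h_0+N$. This is a network with $L$ vertices. Three types of \emph{gate} preserve the network form.
\begin{enumerate}
\item The gate $1+t\,b_{j-1}^\dagger b_j$, $t>0$, replaces the current vertex $h_j$ by a new vertex $h_j'$. One edge imposes $h_j'-h_j\in\{0,1\}$, with weight $t$ for the value $1$. Two edges to $h_{j\pm1}$ keep the new occupations in $\{0,1\}$. The opposite hop lowers $h_j$ instead.
\item The gate $t^{n_j}$, $t>0$, is an edge weight.
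\item The gate $\binom{2m}{m+N_A}$ is a path of $2m$ new edges between the two heights that bound $A$.
\end{enumerate}
Fixing the initial or the final positions of the atoms merges the corresponding vertices. A matrix element of a product of gates is then the partition function of a network.

We call an operator \emph{admissible} if it is a limit of positive multiples of products of gates. Note that $\binom{2m}{m+k}/\binom{2m}{m}=1-k^2/m+O(m^{-2})$. With $m=\lceil1/(\epsilon K_r)\rceil$, the third gate is proportional to $1-\epsilon K_rN_A^2+O(\epsilon^2)$. By Eq.~\eqref{eq:arcs} and the Trotter formula, $e^{-\tau H}$ is admissible at $\varphi=0$. So is
\begin{equation}
\exp\big(-\tau H+s\,b_{j+1}^\dagger b_j\big)\quad\text{for real }|s|<\tau\min_iJ_i ,\label{eq:adm}
\end{equation}
because all hopping amplitudes in the exponent stay positive.

The flux attaches $e^{i\varphi}$ to the hop $b_{L-1}^\dagger b_0$, which raises $h_0$, and $e^{-i\varphi}$ to its reverse. A history thus gains the factor $\exp[i\varphi(h_0^{\rm final}-h_0^{\rm initial})]$. This is a pair of fields $\pm i\varphi$.

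\subsection{Nodes in a single shot}

\subsubsection{Uniqueness and absence of zeros}

\noindent Continue $H(\varphi)$ to complex $\varphi$, and let $K_\beta=\langle Y|e^{-\beta H(\varphi)}|Y\rangle$ for a set $Y$ of $N$ sites. By Lemma (a), its Trotter approximants have no zero in the strip $|\mathrm{Re}\,\varphi|<\pi$. Since $K_\beta>0$ for real $\varphi$, Hurwitz's theorem shows that $K_\beta$ has none either. We use this to exclude level crossings, in the spirit of Ref.~\cite{LY}.

Near the real axis, $H=\sum_mE_m(\varphi)\Pi_m(\varphi)$, with distinct analytic branches $E_m$ and analytic projectors $\Pi_m$ of constant rank~\cite{Kato}. Let $E_0$ be the branch that is lowest at $\varphi=0$. It is simple, and $\langle Y|\Pi_0(0)|Y\rangle>0$ for every $Y$.

The functions $K_\beta^{1/\beta}$, taken positive on the real axis, are holomorphic in the strip and bounded by $e^{\|H(\varphi)\|}$. As $\beta\to\infty$, they tend to $e^{-E_0(\varphi)}$ for small real $\varphi$. By Vitali's theorem,
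\begin{equation}
|K_\beta|^{1/\beta}\to e^{-\mathrm{Re}\,E_0(\varphi)}\label{eq:vitali}
\end{equation}
in a complex neighbourhood of $(-\pi,\pi)$, for every $Y$.

Suppose another branch had $E_m\le E_0$ at a point of this interval. By continuity, or by the open mapping theorem in case of equality, $\mathrm{Re}\,E_m<\mathrm{Re}\,E_0$ on some nearby open set. At a generic point of that set, one branch $m'\ne0$ has strictly the smallest real part. Since $\mathrm{Tr}\,\Pi_{m'}\ge1$, some $Y$ has $\langle Y|\Pi_{m'}|Y\rangle\ne0$ at this point. Then $|K_\beta|^{1/\beta}\to e^{-\mathrm{Re}\,E_{m'}}$, contradicting Eq.~\eqref{eq:vitali}.

Hence $E_0$ is the simple ground level for $|\varphi|<\pi$. It follows that $e^{\beta E_0}K_\beta\to\langle Y|\Pi_0|Y\rangle$ locally uniformly near the interval. By Hurwitz's theorem this limit has no zero. For real $\varphi$ it equals $|\Psi_\varphi(Y)|^2$, so no amplitude vanishes.

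\subsubsection{Monotonic phase and the frustrated flux}

\noindent Let $0\le\varphi<\pi$; negative values follow by complex conjugation. Take two sites $0\le x<x'\le L-1$ outside $X$. Relative to $h_0$, the heights of $X\cup\{x'\}$ are lower by one than those of $X\cup\{x\}$ for $x<j\le x'$, and are equal elsewhere.

In the network for $e^{-\beta H}|Y\rangle$, merge the final vertices with $x<j\le x'$ into $q$, and the other final vertices into $a$. Then $\theta_a=\varphi$, and the only other imaginary field is $-\varphi$, at the initial vertex. Lemma (b) applies. Taking the Trotter limit and then $\beta\to\infty$ gives
\begin{equation}
\chi_X(x')\,\overline{\chi_X(x)}\in S_\varphi .\label{eq:slice}
\end{equation}
Measured from the first free site, the phases are therefore nondecreasing and lie in $[0,\varphi]$. The boundary condition completes the advance to $\varphi$. This proves Theorem 1(i).

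By Eq.~\eqref{eq:slice}, for free sites $x<x'<x''$ the number $\chi_X(x')$ is a nonnegative combination of $\chi_X(x)$ and $\chi_X(x'')$. Hence $\mathrm{Re}(e^{i\alpha}\chi_X)$ cannot take the strict signs $+,-,+$ or $-,+,-$ there. This property survives the limit $\varphi\uparrow\pi$, which exists because the eigenvector can be chosen analytic. As $H(\pi)$ is real, the real part is a ground state.

The limiting sequence thus has at most one sign change on $0,\dots,L-1$. By antiperiodicity, it changes sign across the boundary precisely when it has no sign change inside. The total is one, which proves Theorem 1(ii). $\square$

\subsection{From single shots to the correlator}

\noindent Here $\varphi=0$ and $\Psi$ is the positive ground state. Let $D_x(z)$ be the operator in Eq.~\eqref{eq:P}, so that $D_x(-1)=c_x^\dagger c_0$. Each $P_x$ is a nonzero polynomial with nonnegative coefficients. Moreover, $P_1$ is a constant and $P_{L-1}$ is a multiple of $z^{N-1}$. In particular, $\rho(1)$ and $\rho(L-1)$ are nonzero.

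\subsubsection{The phase inequality}

\noindent For admissible operators $g$ and $\tilde g$, put $\tilde P_x(z)=\langle\Psi|g\,D_x(z)\,\tilde g|\Psi\rangle$. We claim that, for $1\le x\le L-2$,
\begin{equation}
\tilde P_{x+1}(z)\,\overline{\tilde P_x(z)}\in S_{\arg z}\qquad(\mathrm{Im}\,z>0).\label{eq:sector}
\end{equation}
This condition is preserved by limits, and $\Psi$ is a positive multiple of $\lim_{\beta\to\infty}e^{-\beta(H-E_0)}|Y\rangle$. It is therefore enough to treat $\langle Y|G\,D_y(z)\,G'|Y\rangle$, with $y\in\{x,x+1\}$ and with $G,G'$ products of gates.

Let $h$ and $h'$ be the heights just before and just after $D_y$ acts, with $h'_0=h_0$. Moving an atom from $0$ to $y$ means that $h_j'=h_j-1$ for $1\le j\le y$, and $h'_j=h_j$ otherwise. The hard-core edges then force $n_0=1$ and $n_y=0$ before the move, as required.

The cases $y=x$ and $y=x+1$ differ only at $j=x+1$. We merge $h_j$ with $h'_j$ for all other $j$, and call $a$ and $q$ the vertices of $h_{x+1}$ and $h'_{x+1}$. Then $h_a-h_q=0$ describes $y=x$, and $h_a-h_q=1$ describes $y=x+1$. In both cases the exponent of $z$ is $h_{x+1}-h_1$, because $n_x=0$ when $y=x$. The only imaginary fields are thus $\arg z$ at $a$ and $-\arg z$ at the vertex of $h_1$. Lemma (b) gives Eq.~\eqref{eq:sector}.

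We draw two consequences. First, expanding at $z=-1+i\eta$ to first order in $\eta>0$ gives
\begin{equation}
\tilde W_x\equiv\big(\tilde P_x\tilde P_{x+1}'-\tilde P_x'\tilde P_{x+1}\big)\big|_{z=-1}\ge0 ,\label{eq:wronskian}
\end{equation}
where primes denote $z$ derivatives. Second, the rational function $P_{x+1}/P_x$ has nonnegative imaginary part in the upper half-plane. It therefore has no zero or pole there, and its real poles are simple. This proves Eq.~\eqref{eq:mono} and shows that
\begin{equation}
\rho(y)=0\ne\rho(y+1)\quad\Longrightarrow\quad P_y'(-1)\ne0 .\label{eq:simple}
\end{equation}

\subsubsection{Dislocations cannot merge}

\noindent Suppose $\rho$ vanishes on two adjacent sites. Since the end values are nonzero, there is a $y$ with $3\le y\le L-2$ and
\begin{equation}
\rho(y-1)=\rho(y)=0\ne\rho(y+1).
\end{equation}
We will violate Eq.~\eqref{eq:wronskian} by generating a second-neighbour hop of either sign. For $\sigma=\pm1$, let
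\begin{equation}
T_1=b^\dagger_{y+1}b_y=c^\dagger_{y+1}c_y,\qquad T_2=\sigma\,b^\dagger_yb_{y-1}=\sigma\,c^\dagger_yc_{y-1},\qquad[T_1,T_2]=\sigma\,c^\dagger_{y+1}c_{y-1}.
\end{equation}
With $R(O)=\exp[O-\tau(H-E_0)]$, choose
\begin{equation}
g=R(sT_1)R(sT_2)R(-sT_1)R(-sT_2),\qquad\tilde g=R(sT_2)R(sT_1)R(-sT_2)R(-sT_1).
\end{equation}
Let $w(s,\tau)$ be the corresponding $\tilde W_{y-1}$. It is an entire function of $s$ and $\tau$.

Since $R(0)\Psi=\Psi$ and $\rho(y-1)=\rho(y)=0$, we have $w(0,\tau)=0$. By Eqs.~\eqref{eq:adm} and \eqref{eq:wronskian}, $w\ge0$ for $|s|<\tau\min_jJ_j$. Hence $\partial_s^2w(0,\tau)\ge0$ for all $\tau>0$, and by continuity
\begin{equation}
\partial_s^2w(0,0)\ge0 .\label{eq:second}
\end{equation}
At $\tau=0$, on the other hand, $\tilde g=g^{-1}$ and $g=1+s^2[T_1,T_2]+O(s^3)$. Using $[c^\dagger_{y+1}c_{y-1},c_x^\dagger c_0]=\delta_{x,y-1}\,c^\dagger_{y+1}c_0$, we find
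\begin{equation}
\tilde P_{y-1}(-1)=\sigma s^2\rho(y+1)+O(s^3),\qquad\tilde P_y(-1)=O(s^3).
\end{equation}
Therefore $w(s,0)=\sigma s^2\rho(y+1)P_y'(-1)+O(s^3)$. The coefficient is nonzero by Eq.~\eqref{eq:simple}, and one choice of $\sigma$ makes it negative. This contradicts Eq.~\eqref{eq:second}, so all zeros of $\rho$ are isolated.

\subsubsection{Counting the sign changes}

\noindent For $0<\vartheta<\pi$, let $\delta_x(\vartheta)\in[0,\vartheta]$ be the argument of $P_{x+1}/P_x$ at $z=e^{i\vartheta}$. The product of these ratios is a positive multiple of $z^{N-1}$. The $\delta_x$ are continuous and vanish as $\vartheta\to0$, so
\begin{equation}
\sum_{x=1}^{L-2}\delta_x(\vartheta)=(N-1)\vartheta .\label{eq:sum}
\end{equation}
Now let $\vartheta\uparrow\pi$. If $\rho(x)$ and $\rho(x+1)$ are nonzero, $\delta_x$ tends to $0$ when their signs agree and to $\pi$ when they differ.

If $\rho(y)=0$, both neighbours are nonzero, and Eq.~\eqref{eq:simple} gives $P_y(e^{i\vartheta})\sim i(\pi-\vartheta)P_y'(-1)$. Then $\delta_{y-1}$ and $\delta_y$ both tend to $\pi/2$. Their sum tends to $\pi$, so $\rho(y-1)$ and $\rho(y+1)$ have opposite signs.

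Each sign change thus contributes $\pi$ to Eq.~\eqref{eq:sum}, and nothing else contributes. There are exactly $N-1$ of them, which proves Theorem 2. $\square$

\subsection{The half-filled Hubbard ring}

\noindent We apply the Jordan--Wigner map to each colour. At fixed particle numbers, the interaction can be written as $U\sum_j\sum_{\alpha<\beta}(n_{j\alpha}-\frac12)(n_{j\beta}-\frac12)$. At $\varphi=0$ the ground state is unique and positive. It is therefore invariant under translations and under $b\leftrightarrow b^\dagger$. The latter symmetry gives $\rho(x)=(-1)^{x-1}\rho(x)$ for $x\ne0$, so $\rho(2r)=0$.

For odd distances, we fold the ring by $j\to1-j$ and exchange particles and holes on one half. For $1\le j\le M$ this represents $b_j$ as $b_j\otimes1$ and $b_{1-j}$ as $1\otimes b_j^\dagger$. Then
\begin{equation}
H=H_0\otimes1+1\otimes H_0-J\sum_CC\otimes C ,
\end{equation}
where $H_0$ is the real Hamiltonian of the open half chain, and $C$ runs over all $b_{j\alpha}$ and $b_{j\alpha}^\dagger$ with $j=1,M$. We regard a state as a matrix $\Gamma$, on which $C\otimes C$ acts as $C\Gamma C^{T}$.

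By the Trotter formula, $e^{-\beta H}$ preserves positive semidefinite matrices. The identity matrix is a state with $M$ atoms per colour and nonnegative amplitudes, so it overlaps with the ground state. Letting $\beta\to\infty$ shows that the ground-state matrix obeys $\Gamma\ge0$.

It also solves $H_0\Gamma+\Gamma H_0-J\sum_CC\Gamma C^T=E_0\Gamma$. If $\Gamma v=0$, the expectation value of this equation in $v$ gives $\Gamma C^Tv=0$ for all $C$. Applying the equation to $v$ then gives $\Gamma H_0v=0$. The projector $\Pi$ on $\ker\Gamma$ thus commutes with $H_0$ and with all operators on site $1$.

Suppose $\Pi$ acts trivially on the sites $1,\dots,j$. In $[\Pi,H_0]=0$, the coefficients of $b_{j\alpha}$ and $b^\dagger_{j\alpha}$ must vanish separately, so $\Pi$ also acts trivially on site $j+1$. Hence $\Pi$ is a scalar. Since $\Gamma\ne0$, we get $\Pi=0$ and $\Gamma>0$.

Finally, we evaluate $\rho(2r-1)$ between the sites $1-r$ and $r$, for $1\le r\le M$. With $Q=b_{r\alpha}^\dagger\prod_{j=1}^{r-1}(-1)^{n_{j\alpha}}$, the observable is $(-1)^{r-1}Q\otimes Q$. Therefore
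\begin{equation}
(-1)^{r-1}\rho(2r-1)=\mathrm{Tr}\,(\Gamma Q\Gamma Q^T)=\big\|\Gamma^{1/2}Q\,\Gamma^{1/2}\big\|_{\rm HS}^2>0 ,
\end{equation}
which proves Theorem 3. $\square$

\subsection{Details of the examples}

\noindent (a) Take a clean ring with $L\ge5$, $N=2$ and $\varphi=0$. The bosonic amplitude is a positive function $f(r)=f(L-r)$ of the separation, so each slice has only its Pauli node. We have
\begin{equation}
\rho(x)=\sum_{y=x+1}^{L-1}f(y)f(y-x)-\sum_{y=1}^{x-1}f(y)f(x-y)=-\rho(L-x).
\end{equation}
As the nearest-neighbour attraction grows, $f(r)/f(1)\to0$ for $2\le r\le L-2$. Then $\rho(2)/f(1)^2\to-1$, while $\rho(1)>0$. The signs at $x=1,2,L-2,L-1$ are $+,-,+,-$.

(b) Take a clean ring with $L\ge4$, $N=2$ and $V=0$, where $\varphi=\pi$ means $\Phi=0$. Up to a redefinition of $\alpha$, the states of Theorem 1(ii) occupy the orbitals $1$ and $\cos(2\pi x/L-\alpha)$. Hence $L\rho(x)=1+2\cos\alpha\,\cos(2\pi x/L-\alpha)$. This has two sign changes for $\alpha=0$ and none for $\alpha=\pi/2$.

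(c) As $U\to\infty$, the wavefunction factorizes into a spinless determinant and a Heisenberg eigenstate~\cite{OS,source}. For $M=2$ and $\Phi=0$, the determinant is proportional to $\prod_{i<j}\sin[\pi(x_j-x_i)/L]$, which is positive for ordered positions. The lowest triplet of four spins with $S^z=0$ is $|\!\uparrow\downarrow\uparrow\downarrow\rangle-|\!\downarrow\uparrow\downarrow\uparrow\rangle$.

Removing an up atom at site $0$ leaves the sequence $\downarrow\uparrow\downarrow$. Reinserting it at $x$ gives a nonzero overlap only if it passes none or all of the other three atoms. The first case contributes positively. In the second, the fermionic sign $(-1)^3$ cancels the relative sign in the spin state. All contributions to $\rho(x)$ are thus positive. For $L\ge7$, one of the two arcs between $0$ and $x$ can hold three atoms, so $\rho(x)>0$ for every $x$.

\end{document}
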